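\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\bits}{\{0,1\}}
\newcommand{\VU}{V_{\mathcal U}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\eps}{\varepsilon}

\title{Hamming Approximation of 3-SAT Witnesses:\\ Not Even One Percent of the Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Can a deterministic polynomial-time algorithm, given a satisfiable 3-SAT formula, find an assignment that agrees with some solution on one percent of the variables?}
A random assignment does so with overwhelming probability.
Sheldon and Young proved that it is $\NP$-hard to come within Hamming distance $n/2-n^{\eps}$ of a 3-SAT witness, and within $n/2+O(\sqrt{n\log n})$ of a witness for the universal $\NP$ verifier. For deterministic algorithms they left open the whole range from there to $n-O(1)$.

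Our main result is that the answer is no, for every positive percentage, provided that sparse noisy parity equations with random right-hand sides lack short refutations. This is a demi-bits form of the assumptions of Feige and Alekhnovich.
If it holds at polynomial density, then even $n^{1-\delta}$ correct bits are out of reach, for some $\delta>0$.
For 4-SAT, the nondeterministic form of Feige's hypothesis rules out every positive percentage.
For the universal verifier, exponentially secure demi-bits imply that the trivial bound $n-O(1)$ is optimal.

We also show, assuming only $\cP\ne\NP$, that distance $n/2$ cannot be achieved for 3-SAT, with a similar result for randomized algorithms. This answers the leading question of Sheldon and Young.
\end{abstract}

\section{Introduction}

Imagine a solver that is handed a satisfiable formula and is asked only for a hint. It must return an assignment in which one percent of the variables have the same values as in some solution, and it need not say which variables those are.
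With a coin the task is trivial, since a random assignment almost surely gets about half of them right.
Without a coin it looks barely harder, since either the all-true or the all-false assignment gets at least half right.
The difficulty is that the solver has no way to check a hint.
This paper gives evidence that the difficulty is real, and that no efficient deterministic algorithm can produce such a hint.

\subsection{Previous results}

\paragraph{Definitions.}
We use the terminology of Sheldon and Young~\cite{SY}.
A \emph{$d(n)$-approximation algorithm} for an $\NP$ verifier takes an instance and a witness length $n$. If an $n$-bit witness exists, it returns an $n$-bit string within Hamming distance $d(n)$ of \emph{some} such witness. We then say that it gets $n-d(n)$ bits right.
Algorithms run in polynomial time and are deterministic unless we say otherwise. We clock them, so that they return $n$ bits on every input.

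For $k$-SAT, the witnesses are the satisfying assignments to the $n$ variables, and clauses have at most $k$ literals.
The \emph{universal verifier} $\VU$ takes the description of another verifier, an input and a unary time bound, and simulates that verifier on the witness.

\paragraph{Known hardness stops near $n/2$.}
Kumar and Sivakumar~\cite{KS} used error-correcting codes to build verifiers that are $\NP$-hard to approximate within somewhat less than $n/2$. Guruswami and Rudra~\cite{GR} raised the bound to $n/2-n^{2/3+\eps}$.
Feige, Langberg and Nissim~\cite{FLN} proved hardness at $n/2-n^{1-\delta}$ for 3-SAT and other natural verifiers.
Sheldon and Young~\cite{SY} reached $n/2-n^{\eps}$ for 3-SAT and $n/2+O(\sqrt{n\log n})$ for $\VU$.

They closed with two problems.
The first is whether distance $n/2$ can be achieved for 3-SAT, either deterministically or with high probability.
The second is the gap for $\VU$ between their lower bound and the trivial deterministic upper bound $n-O(1)$.
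They noted that random guessing obstructs black-box improvements of the lower bound, and suggested that polynomial-size circuits might be able to match random guessing.

\paragraph{Range avoidance is hard to derandomize.}
Finding a string outside the range of a stretching circuit is another task that is easy with a coin and whose answers are hard to check.
Ilango, Li and Williams~\cite{ILW} showed that it has no deterministic algorithm, assuming subexponentially secure obfuscation and $\NP\ne\mathsf{coNP}$.
Later work~\cite{CL,RWZ,LRZ} rests on assumptions against nondeterministic adversaries, in particular Rudich's demi-bits~\cite{Rudich}.
The closest to ours is that of Li, Ren and Zhong~\cite{LRZ}. They use the Sauer--Shelah lemma to show that a subset of the outputs of a demi-bits generator is a hard instance. We borrow that step.

\subsection{New results}

\paragraph{The assumption.}
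A \emph{refuter} for a set $Y\subseteq\bits^M$ is a nondeterministic circuit that rejects every string in $Y$ and accepts at least half of $\bits^M$.
A \emph{demi-bits generator} is a family of maps $\bits^s\to\bits^M$, with $s<M$ and circuits of size polynomial in $M$, whose ranges have no polynomial-size refuters.

A \emph{3-XOR system} on $v$ variables is a list of $M$ triples $(a_j,b_j,c_j)\in[v]^3$. A right-hand side $z\in\bits^M$ turns it into the equations
\[
x_{a_j}+x_{b_j}+x_{c_j}=z_j \pmod 2,\qquad j\in[M].
\]
Call $z$ \emph{nearly solvable} if some $x$ violates at most $v$ of these equations. A refuter for the system is a refuter for its set of nearly solvable right-hand sides.

\begin{quote}
\textbf{Hypothesis X$(\Delta)$.} \emph{For every polynomial $p$ and infinitely many $v$, some 3-XOR system with $v$ variables and $\lceil\Delta v\rceil$ equations has no refuter of size $p(v)$.}
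\end{quote}

In other words, sparse parity with noise rate $1/\Delta$ gives demi-bits, for at least one choice of the triples. This is a nondeterministic form of the assumptions of Feige~\cite{Feige} and Alekhnovich~\cite{Alekhnovich}. The refuter may depend on the triples.

Random triples are the natural candidate. For them, at constant $\Delta$, sum-of-squares proofs need degree $\Omega(v)$ to refute even exact solvability~\cite{Grigoriev,Schoenebeck}. The polynomial-size witnesses of Feige, Kim and Ofek~\cite{FKO} for random 3-SAT need about $v^{7/5}$ clauses. The hypothesis asks only for superpolynomial hardness.

\paragraph{The 3-SAT verifier is hard to approximate within $(1-\eps)n$.}
Our main result is the following.

\begin{theorem}\label{thm:main}
\emph{(i)} If $\mathrm X(\Delta)$ holds for every constant $\Delta$, then for every $\eps>0$, 3-SAT has no $(1-\eps)n$-approximation algorithm.

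\emph{(ii)} If $\mathrm X(v^{\gamma})$ holds for some constant $0<\gamma\le1/4$, then 3-SAT has no $(n-n^{1-\gamma/10})$-approximation algorithm.

Both parts also hold for polynomial-size circuits in place of algorithms.
\end{theorem}

So, under the hypothesis, random guessing cannot be derandomized even with advice.
The reduction behind the theorem is unconditional: an algorithm that gets an $\eps$ fraction of the bits right yields short refutations for \emph{every} 3-XOR system of density $O(\eps^{-6})$.

Hardness of range avoidance does not give this, for two reasons.
First, the algorithm need only be close to one of possibly many solutions, so all solutions must be forced to look alike.
Second, every auxiliary variable is a bit of the witness. In fact, each clause in a family of variable-disjoint clauses hands the algorithm one correct bit, since it can make all literals of that clause true. The formula therefore cannot afford even one private gate for each bit that it hides.
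The main new ingredient is a way to hide many bits using three-literal clauses and almost no other variables.

\paragraph{For 4-SAT, Feige's hypothesis suffices.}
With four literals per clause, the proof simplifies and the refuter need not depend on the triples.
Theorem~\ref{thm:four} rules out $(1-\eps)n$-approximation for 4-SAT, assuming that random 3-CNF formulas of every constant density lack short refutations.

\paragraph{The universal verifier is hard to approximate within $n-\omega(1)$.}
For $\VU$, any demi-bits generator can be used.
Theorem~\ref{thm:universal} rules out distance $n-n^{\eps}$ given generators of arbitrary polynomial stretch, and distance $n-\omega(1)$ given exponentially secure ones.
The latter matches the upper bound of~\cite{SY} and so, under that assumption, closes their gap.

\paragraph{The 3-SAT verifier is $\NP$-hard to approximate within $n/2$.}
The results above rest on average-case assumptions. At the threshold that Sheldon and Young asked about, worst-case assumptions are enough.
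Theorem~\ref{thm:half} shows that an $(n/2+\sqrt n/4)$-approximation algorithm for 3-SAT implies $\cP=\NP$. A randomized one that succeeds with probability $1-1/(10n)$ implies $\RP=\NP$.

\section{The 3-SAT verifier is hard to approximate within $(1-\eps)n$}\label{sec:main}

This section proves Theorem~\ref{thm:main}. We begin with three lemmas.
We use the Chernoff bound in this form: a binomial variable with mean $m$ is at most $m/2$ with probability at most $e^{-m/8}$.

A set $U\subseteq\bits^N$ \emph{shatters} $S\subseteq[N]$ if every string in $\bits^S$ is the restriction of some member of $U$.
The first inequality below is the Sauer--Shelah lemma~\cite{Sauer,Shelah}, and the second is Hoeffding's bound.

\begin{lemma}\label{lem:sauer}
If $d\le N/4$ and $U\subseteq\bits^N$ shatters no set of size $d$, then
$|U|\le\sum_{i<d}\binom Ni\le e^{-N/8}\,2^N$.
\end{lemma}

The second lemma lets us refute $r$ right-hand sides at once instead of one. It is a hybrid argument. Hybrid arguments for demi-bits appear in Tzameret and Zhang~\cite{TZ}.

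\begin{lemma}\label{lem:product}
Let $\emptyset\ne Y\subseteq\bits^M$ and $r\ge1$. Suppose a nondeterministic circuit $D$ on $r$-tuples of $M$-bit strings rejects every tuple in $Y^r$, and rejects at most a $16^{-r}/2$ fraction of all tuples. Then $Y$ has a refuter of size polynomial in $M$, $16^r$ and the size of $D$.
\end{lemma}

\begin{proof}
For $0\le j\le r$, let $f_j$ be the minimum, over prefixes in $Y^j$, of the probability that $D$ rejects the prefix followed by $r-j$ uniform strings.
Put $\theta_j=16^{j-r}/2$. Then $f_0\le\theta_0$ and $f_r=1>\theta_r$.
Take the least $j$ with $f_j>\theta_j$, and write $\theta=\theta_j$. Fix a prefix in $Y^{j-1}$ that attains $f_{j-1}\le\theta/16$.

Draw $R=\lceil 8(M+2)/\theta\rceil$ independent uniform suffixes, each consisting of $r-j$ strings.
Let $E$ accept $z$ if $D$ accepts at least $(1-\theta/2)R$ of the $R$ tuples (prefix, $z$, suffix).
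This condition is monotone in the answers of $D$, so $E$ is a nondeterministic circuit of the stated size.

For $z\in Y$, each tuple is rejected with probability more than $\theta$. So $E$ accepts $z$ with probability at most $e^{-\theta R/8}\le e^{-M-2}$. By a union bound, $E$ rejects all of $Y$ with probability more than $3/4$.

For uniform $z$, the expected number of rejected tuples is at most $\theta R/16$, so $E$ rejects with probability at most $1/8$. By Markov's inequality, with probability at least $3/4$ over the suffixes, $E$ rejects at most half of all strings. Hence some choice of suffixes makes $E$ a refuter.
\end{proof}

Let $F=\mathbb F_2^r$ and $q=|F|=2^r$. A 3-XOR system can also be read over $F$, with $x\in F^v$ and $z\in F^M$.
Call $z\in F^M$ \emph{nearly solvable over $F$} if some $x$ violates at most $rv$ equations.
An $r$-tuple of nearly solvable binary right-hand sides, read as an element of $F^M$, is nearly solvable over $F$.

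The third lemma says that a small sample of the equations can stand in for all of them.
Suppose $M=t^2v$ for a positive integer $t$. Call $\Lambda\subseteq[M]$ an \emph{anchor} if $|\Lambda|\le4tv$ and the following holds. Whenever $z$ is nearly solvable over $F$, every $x'$ that violates at most $rv$ equations in $\Lambda$ violates at most $17rtv$ equations in all.

\begin{lemma}\label{lem:anchor}
Put each $j\in[M]$ in $\Lambda$ independently with probability $1/t$. Then $\Lambda$ is an anchor with probability at least $2/5$.
\end{lemma}

\begin{proof}
By Markov's inequality, $|\Lambda|>4tv$ with probability at most $1/4$.
Let $L\colon F^v\to F^M$ be the linear map given by the left-hand sides.
If $L(u)$ has at least $16rtv$ nonzero entries, then at most $2rv$ of them lie in $\Lambda$ with probability at most $e^{-2rv}$.
There are $2^{rv}$ vectors $u$, and $(2/e^2)^{rv}<0.3$.
So with probability at least $2/5$, the set $\Lambda$ is small enough and no such $u$ exists.

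In that case, let $x$ violate at most $rv$ equations in all, and let $x'$ violate at most $rv$ in $\Lambda$. Then $L(x+x')$ has at most $2rv$ nonzero entries in $\Lambda$, and hence fewer than $16rtv$ in all. So $x'$ violates at most $16rtv+rv\le 17rtv$ equations.
\end{proof}

Now we give the core reduction.

\begin{theorem}\label{thm:core}
There is an absolute integer constant $C$ with the following property.
For every polynomial-time algorithm or polynomial-size circuit family $A$, there is a polynomial $p$ such that the following holds.
Let $q\ge2$ be a power of two, let $v\geq 1$, and let $M=C^2q^6v$.
Suppose $A$ gets at least $10n/q$ bits right on every satisfiable 3-CNF formula with $n\le M$ variables.
Then every 3-XOR system with $v$ variables and $M$ equations has a refuter of size $p(M)$.
\end{theorem}

\begin{proof}
The idea is to use $z$ as a one-time pad.
From $z$ and a message $\mu$ we build a formula, almost all of whose variables $y_i$ correspond to bits of $\mu$.
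If $z$ is nearly solvable, then the formula is satisfiable and every solution has $y$ close to $\mu$. So $A$ cannot return the complement of $\mu$.
If $z$ is random, then the formula does not reveal $\mu$, and for some choice of formula and message $A$ does return the complement. That choice is the refutation.

Let $q=2^r$ and $t=Cq^3$, so that $M=t^2v$. We take $C\ge16$ and fix it below.
Read the system over $F$, and fix an anchor $\Lambda$.

\medskip\noindent\emph{Stars, slots and bundles.}
Sort the equations outside $\Lambda$ by their third variable $c_j$. Cut each class into \emph{stars} of exactly $2q(q-1)$ equations, and discard the remainder.
At most $4tv+2q^2v\le M/2$ equations are in $\Lambda$ or discarded. So the number $g$ of stars satisfies
\begin{equation}\label{eq:g}
g\ \ge\ \frac{M}{4q^2}\ =\ \frac{C}{4}\,qtv .
\end{equation}

Cut each star into $q$ \emph{slots} of $2(q-1)$ equations, and name the slots of the star by the $q$ elements of $F$.
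For a slot $i$, let $\sigma(i)\in F$ be its name, and let $c(i)$ be the third variable shared by its equations.
Label the equations of each slot bijectively by the pairs $(\beta,k)\in\bits\times(F\setminus\{0\})$.
For an equation $j$ with label $(\beta,k)$ in slot $i$, and a bit $m$, define
\[
T_j(m)=\begin{cases}\sigma(i)+k&\text{if }\beta=m,\\ \sigma(i)&\text{if }\beta\ne m.\end{cases}
\]
Thus the equations with $\beta=m$ cover each value other than $\sigma(i)$ once, while all the others pile up on $\sigma(i)$.
(This is similar in spirit to secret-sharing schemes in which an OR recovers the secret~\cite{BIVW}.)

Separately, sort the equations in the stars by their first variable $a_j$. Cut each class into as few \emph{bundles} of at most $t$ equations as possible.
There are at most $M/t+v\le2tv$ bundles. Let $a(h)$ be the first variable shared by the equations of bundle $h$.

\medskip\noindent\emph{The formula.}
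There are $gq$ slots. Let $d=\lfloor gq/4\rfloor$, and note that $d\ge gq/5$.
The formula $\psi(S,\alpha,s)$ is specified by a set $S$ of $d$ slots, a vector $\alpha\in F^{\Lambda}$, and a \emph{shift} $s_j\in F$ for each equation $j$ in a slot of $S$.

Start with a Boolean circuit whose inputs are $x\in F^v$ and one bit $e_h$ per bundle. Bundle $h$ is \emph{disabled} if $e_h=1$. The circuit has wires
\[
X_{a,\xi}=[x_a=\xi],\qquad Z_{h,\xi}=X_{a(h),\xi}\wedge\neg e_h
\]
for all $a\in[v]$, all bundles $h$ and all $\xi\in F$.
It outputs 1 if and only if at most $rv$ bundles are disabled and $x$ violates at most $rv$ equations of $\Lambda$, taken with right-hand side $\alpha$.

The wires $X$ need $O(qv)$ gates of fan-in two, and the wires $Z$ need $O(qtv)$. Testing the equations of $\Lambda$ needs $O(rtv)$ gates. The two counts need $O(tv)$, since the sum of $N$ bits can be computed with $O(N)$ gates.
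Give $\psi$ a variable for each input and gate, the usual clauses defining the gates, and a clause asserting the output. Call these $O(qtv)$ variables \emph{auxiliary}.

Finally, add one variable $y_i$ for each slot $i\in S$. For each equation $j$ of that slot, with label $(\beta,k)$ and bundle $h$, and for each $\xi\in F$, add the three-literal clause
\begin{equation}\label{eq:clause}
Z_{h,\xi}\ \wedge\ X_{b_j,\,\xi+s_j}\ \longrightarrow\ (y_i=\beta).
\end{equation}
Say that $j$ \emph{fires} if its bundle is not disabled and $x_{a_j}+x_{b_j}=s_j$. The clauses~\eqref{eq:clause} say exactly that $y_i=\beta$ whenever $j$ fires.

The number of auxiliary variables plus $18rtv$ is at most $Kqtv$, for an absolute constant $K$ that does not depend on $C$. Fix $C>4K$. By~\eqref{eq:g},
\begin{equation}\label{eq:aux}
(\text{number of auxiliary variables})+18rtv\ <\ g .
\end{equation}
In particular, the number $n$ of variables satisfies $d\le n\le d+g\le M$.

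For $z\in F^M$ and a message $\mu\in\bits^S$, let $\psi_{z,S,\mu}$ be the formula $\psi(S,\alpha,s)$ with
\[
\alpha=z|_\Lambda,\qquad s_j=z_j+T_j(\mu_i)\quad\text{for each equation $j$ in a slot $i\in S$}.
\]

\begin{claim}\label{claim}
If $z$ is nearly solvable over $F$, then $\psi_{z,S,\mu}$ is satisfiable, and every satisfying assignment has $y_i=\mu_i$ for all but at most $g+18rtv$ slots $i\in S$.
\end{claim}

To prove the claim, consider an equation $j$ in a slot $i\in S$. Suppose that $x$ satisfies $j$ and that the bundle of $j$ is not disabled. Then $x_{a_j}+x_{b_j}=z_j+x_{c(i)}$, so
\begin{equation}\label{eq:fire}
j\text{ fires}\quad\Longleftrightarrow\quad x_{c(i)}=T_j(\mu_i).
\end{equation}

For satisfiability, take an $x$ that violates at most $rv$ equations. Disable exactly the bundles that contain a violated equation. The circuit then outputs 1, and~\eqref{eq:fire} applies to every equation that can fire.
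If $x_{c(i)}\ne\sigma(i)$, then only equations with $\beta=\mu_i$ can fire in slot $i$, and we set $y_i=\mu_i$.
If $x_{c(i)}=\sigma(i)$, then only equations with $\beta\ne\mu_i$ can fire, and we set $y_i=1-\mu_i$.
All clauses are satisfied.

Now take any satisfying assignment, with inputs $x$ and $e$.
Since $\Lambda$ is an anchor, $x$ violates at most $17rtv$ equations. The disabled bundles contain at most $rtv$ equations.
Set aside the at most $18rtv$ slots that contain an equation of either kind.
Set aside also the slots with $x_{c(i)}=\sigma(i)$. Each star has exactly one of these, so there are at most $g$.
In any remaining slot $i\in S$, the equation labeled $(\mu_i,\ x_{c(i)}+\sigma(i))$ fires by~\eqref{eq:fire}, and it forces $y_i=\mu_i$.
This proves the claim.

\medskip\noindent\emph{The circuit $D$.}
On input $z\in F^M$, the nondeterministic circuit $D$ guesses a set $S$ of $d$ slots and a message $\mu\in\bits^S$. It runs $A$ on $\psi_{z,S,\mu}$, and accepts if $A$ assigns $1-\mu_i$ to $y_i$ for every $i\in S$. Its size is polynomial in $M$.

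\medskip\noindent\emph{Soundness.}
Suppose $z$ is nearly solvable over $F$ and $D$ accepts.
By Claim~\ref{claim}, the formula is satisfiable. By the claim and~\eqref{eq:aux}, the output of $A$ agrees with each satisfying assignment on fewer than $2g$ variables, even if it matches all the auxiliary ones.
But $2g\le10d/q\le10n/q$, which contradicts the guarantee on $A$.
So $D$ rejects every $z$ that is nearly solvable over $F$.

\medskip\noindent\emph{Completeness.}
For $w\in F^M$ and a string $\nu\in\bits^{gq}$ indexed by all the slots, define $z(w,\nu)\in F^M$ by
\[
z(w,\nu)_j=\begin{cases}w_j+T_j(\nu_i)&\text{if $j$ lies in slot $i$},\\ w_j&\text{if $j$ lies in no slot.}\end{cases}
\]
If $w$ and $\nu$ are independent and uniform, then $z(w,\nu)$ is uniform.
Fix $w$, and let $U$ be the set of $\nu$ for which $D$ rejects $z(w,\nu)$.

Suppose that $U$ shatters a set $S$ of $d$ slots.
Consider the formula $\psi^*=\psi(S,w|_\Lambda,s)$ with shifts $s_j=w_j$. It depends only on $S$ and $w$.
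Let $\mu\in\bits^S$ be the complement of the values that $A(\psi^*)$ gives to the variables $y_i$.
By shattering, some $\nu\in U$ restricts to $\mu$ on $S$.
For $z=z(w,\nu)$ we have $z|_\Lambda=w|_\Lambda$, and $z_j+T_j(\mu_i)=w_j$ for each equation $j$ in a slot $i\in S$. So $\psi_{z,S,\mu}=\psi^*$.
Hence $D$ accepts $z$ on the guess $(S,\mu)$, which contradicts $\nu\in U$.

So $U$ shatters no set of size $d$, whatever $w$ is. By Lemma~\ref{lem:sauer}, $D$ rejects at most an $e^{-gq/8}$ fraction of $F^M$.
By~\eqref{eq:g} we have $gq\ge64q^5$, so this fraction is less than $q^{-4}/2=16^{-r}/2$.

\medskip
To finish, let $Y$ be the set of nearly solvable binary right-hand sides. By soundness, $D$ rejects all of $Y^r$.
Lemma~\ref{lem:product} now gives a refuter for $Y$. Its size is polynomial in $M$, because $16^r=q^4\le M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Suppose $A$ is a $(1-\eps)n$-approximation algorithm. Take a power of two $q\ge\max(2,10/\eps)$. By Theorem~\ref{thm:core}, Hypothesis X$(C^2q^6)$ fails.

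(ii) Suppose $A$ always gets $n^{1-\gamma/10}$ bits right. Consider a system with $M_0=\lceil v^{1+\gamma}\rceil$ equations, and let $q$ be the least power of two that is at least $10M_0^{\gamma/10}$.
Since $\gamma\le1/4$, we have $q^6=O(v^{3\gamma/4})$. So $M=C^2q^6v$ is at most $M_0$ for large $v$.
For $n\le M$ we have $10n/q\le n^{1-\gamma/10}$. Theorem~\ref{thm:core} therefore gives a polynomial-size refuter for the first $M$ equations.
Ignoring the other coordinates, it is also a refuter for the whole system. So X$(v^\gamma)$ fails.
\end{proof}

For constant $\eps$, the formulas in the proof have $O(n)$ clauses. So part (i) holds even for formulas of linear size.

\section{For 4-SAT, Feige's hypothesis suffices}

The \emph{nondeterministic Feige hypothesis} is the following statement about 3-CNF formulas with $v$ variables and $\Delta v$ clauses, for every sufficiently large constant $\Delta$. No polynomial-size family of nondeterministic circuits rejects all the satisfiable ones and accepts a random one with probability $1-o(1)$. See~\cite{FKO,PS} for background.
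We use Feige's link between 3-SAT and 3-XOR.

\begin{fact}[Feige~\cite{Feige}; see also~\cite{FKO}]\label{fact:feige}
For every $\eta>0$ and every sufficiently large constant $\Delta$, there is a polynomial-time test that a random 3-CNF formula with $\Delta v$ clauses passes with probability $1-o(1)$, and that has the following property. If a formula passes, then each of its satisfying assignments makes an odd number of literals true in all but an $\eta$ fraction of the clauses.
\end{fact}

\begin{theorem}\label{thm:four}
Under the nondeterministic Feige hypothesis, 4-SAT has no $(1-\eps)n$-approximation algorithm for any $\eps>0$.
\end{theorem}

\begin{proof}
Let $A$ be such an algorithm, let $t\ge 8$ be a large constant, and let $r=1$ and $M=t^2v$.
Take a 3-XOR system with $M$ equations, a right-hand side $z$, and any set $\Lambda$ of at most $4tv\le M/2$ equations.

For a set $S$ of $d=\lfloor M/8\rfloor$ equations outside $\Lambda$, form a 4-CNF formula with two parts. The first part uses $O(tv)$ variables and says that $x$ violates at most $v$ equations of $\Lambda$. The second part says that $y_j=x_{a_j}+x_{b_j}+x_{c_j}$ for each $j\in S$.
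Say that $z$ \emph{passes} $\Lambda$ if, for some such $S$, algorithm $A$ assigns $1-z_j$ to every $y_j$.

The formula depends on $z$ only through $z|_\Lambda$. So, with $z|_\Lambda$ fixed, the right-hand sides that do not pass shatter no set of $d$ coordinates outside $\Lambda$. By Lemma~\ref{lem:sauer}, a uniform $z$ passes with probability at least $1-e^{-M/16}$.

Now suppose $\Lambda$ is an anchor and $z$ is nearly solvable. Then the formula is satisfiable, and every solution has $y_j=z_j$ for all but $17tv$ indices $j\in S$. If $z$ passed, $A$ would get only $O(tv)$ bits right. For large $t$ this is less than $\eps d\le\eps n$, so $z$ does not pass.

There are at most $v^{3M}$ systems. By Lemma~\ref{lem:anchor} and a union bound, a single list of $O(M\log v)$ sets, each of size at most $4tv$, contains an anchor for every system.
Let $D$ take both the system and $z$ as input, and accept if $z$ passes every set on the list.
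This is a polynomial-size nondeterministic circuit. For every system, it rejects all nearly solvable $z$ and accepts a uniform $z$ with probability $1-o(1)$.

Finally, apply Fact~\ref{fact:feige} with $\eta=1/t^2$ and with $\Delta$ a large multiple of $t^2$.
Given a 3-CNF formula with $\Delta v$ clauses, replace each clause by the equation saying that an odd number of its literals are true. Cut the equations into $\Delta/t^2$ blocks of size $M$.
Accept if the formula passes Feige's test and $D$ accepts every block.

For a random formula, the right-hand sides are uniform and independent of the triples, so we accept with probability $1-o(1)$.
If a satisfiable formula passes the test, then a satisfying assignment violates at most $\Delta v/t^2$ equations, and so at most $v$ in some block. Circuit $D$ rejects that block. This contradicts the hypothesis.
\end{proof}

\section{The universal verifier is hard to approximate within $n-\omega(1)$}

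For $\VU$ the verifier's computation is not part of the witness. Only the seed of the generator has to be carried in the witness, and we hide it in a few flipped bits. Logarithms are to base two.

\begin{theorem}\label{thm:universal}
\emph{(i)} Suppose that for every $\gamma>0$ there is a demi-bits generator with seed length $s\le M^\gamma$. Then $\VU$ has no $(n-n^\eps)$-approximation algorithm for any $\eps>0$.

\emph{(ii)} Suppose that for every polynomial $p$ there is a constant $c$ such that, for infinitely many $M$, some map from $\lceil c\log M\rceil$ bits to $M$ bits has a circuit of size $M^2$ and a range with no refuter of size $p(M)$. Then $\VU$ has no $(n-k(n))$-approximation algorithm for any $k(n)\to\infty$.
\end{theorem}

The assumption in (i) follows from Rudich's conjecture that there are no $\NP/\mathrm{poly}$-natural proofs against $\cP/\mathrm{poly}$~\cite{Rudich}, by taking the map from circuits to their truth tables.
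The assumption in (ii) is stronger in kind. It asks for security $2^{\Omega(s)}$ at output length $2^{\gamma s}$, for arbitrarily small $\gamma>0$.

\begin{proof}
Let $A$ be an $(n-k(n))$-approximation algorithm for $\VU$. It applies in particular to the verifier that evaluates a given circuit on the witness.
Let $G\colon\bits^s\to\bits^M$, where $M$ is large and $1\le s\le M^{1/5}$. Put
\[
\ell=\lfloor(\log M)/4\rfloor,\qquad \kappa=\lceil s/\ell\rceil,\qquad n=\kappa(2^\ell-1).
\]
Then $M^{1/4}/4\le n\le\sqrt M/4$ and $\kappa\le5s/\log M+1$.
We show that, if
\begin{equation}\label{eq:k}
k(n)>9s/\log M+1,
\end{equation}
then the range of $G$ has a refuter of size polynomial in $M$ and the circuit size of $G$, with the polynomial depending only on $A$.
Both parts follow. For (i), inequality~\eqref{eq:k} holds for large $M$ when $\gamma<\min(\eps/4,1/5)$. For (ii), its right side is bounded by a constant, while its left side tends to infinity.

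Choose a uniformly random set $\Pi\subseteq[M]$ of size $4n$. A fixed set of $\delta$ positions lies in $\Pi$ with probability at most $M^{-\delta/2}$. This is less than $2^{-2s}$ when $\delta>4s/\log M$.
By a union bound over pairs of seeds, we can fix $\Pi$ so that any two outputs of $G$ that agree outside $\Pi$ differ in at most $4s/\log M$ positions.

Cut an $n$-bit string $w$ into $\kappa$ blocks, and index the positions of each block by the nonzero vectors of $\mathbb F_2^\ell$. The Hamming-code \emph{syndrome} of a block is the sum of the indices of its ones. Flipping at most one bit gives a block any desired syndrome.
Let $x(w)$ be the first $s$ bits of the concatenated syndromes.
For $S\subseteq\Pi$ of size $n$, and $\alpha\in\bits^{[M]\setminus\Pi}$, let the circuit $B_{S,\alpha}$ accept $w$ if both of the following hold:
\begin{itemize}
\item $G(x(w))$ equals $\alpha$ outside $\Pi$;
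\item $w$ is within distance $\kappa$ of $G(x(w))|_S$.
\end{itemize}
On input $z$, the refuter sets $\alpha=z|_{[M]\setminus\Pi}$ and guesses $S$. It accepts if $A$, run on $B_{S,\alpha}$, returns the complement of $z|_S$.

Suppose $z=G(x_0)$. Flipping at most one bit in each block of $z|_S$ gives a string $w$ with $x(w)=x_0$, and this $w$ is a witness.
By the choice of $\Pi$, every witness is within distance $\kappa+4s/\log M<k(n)$ of $z|_S$. So the complement of $z|_S$ is not a valid output of $A$, and the refuter rejects.

On the other hand, for fixed $\alpha$, the rejected values of $z|_\Pi$ shatter no set $S$ of size $n$, since one of the patterns on $S$ is accepted. By Lemma~\ref{lem:sauer}, they make up at most an $e^{-n/2}\le1/2$ fraction.
\end{proof}

\section{The 3-SAT verifier is $\NP$-hard to approximate within $n/2$}

This section uses only worst-case assumptions.
The proof prunes a list of partial assignments, as in work on membership comparable sets~\cite{BKS,Ogihara}.
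It also uses the idea, due to Dell and van Melkebeek~\cite{DvM}, that a 3-CNF formula can choose among $N$ alternatives with roughly $N^{1/3}$ variables.
Since $N^{1/3}$ is much smaller than $\sqrt N$, these variables are negligible next to the discrepancy of a Hadamard code of length $N/2$.

\begin{theorem}\label{thm:half}
\emph{(i)} If 3-SAT has an $(n/2+\sqrt n/4)$-approximation algorithm, then $\cP=\NP$.

\emph{(ii)} If it has a randomized one that succeeds with probability at least $1-1/(10n)$, then $\RP=\NP$.
\end{theorem}

\begin{proof}
(i) Let $A$ be the algorithm, and let $\varphi$ be a 3-CNF formula in the variables $x_1,\dots,x_v$.
Let $h$ be the least integer with $2^h\ge cv^2$, for a large constant $c$. Put $N=2^{3h}$ and $B=N/2$.
Call an assignment to $x_1,\dots,x_i$ \emph{extendable} if it extends to a solution of $\varphi$.

Suppose we are given $N$ such partial assignments $p_z$, indexed by $z\in\bits^{3h}$. We show how to delete one so that, if any was extendable, an extendable one remains.
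Build a formula $\chi$ from $\varphi$, the $3h$ bits of a \emph{label} $z$, and the following three groups of variables.
\begin{enumerate}
\item Split $z$ into thirds $z^1,z^2,z^3$. Use $O(2^h)$ gates to compute the indicators $[z^m=\alpha]$ for all $m\in\{1,2,3\}$ and $\alpha\in\bits^h$.
\item Add variables $W_{\gamma,l}$ for $\gamma\in\bits^h$ and $l\le i$. For all $\alpha,\beta,\gamma,l$, impose
\[
[z^1=\alpha]\wedge[z^2=\beta]\ \to\ W_{\gamma,l}=p_{\alpha\beta\gamma}(l),
\qquad
[z^3=\gamma]\ \to\ x_l=W_{\gamma,l}.
\]
The first constraint is one three-literal clause, and the second is two. Together they say that $x$ extends $p_z$.
\item Write $z=(z_0,z')$, where $z_0$ is a single bit. For each $u\in\bits^{3h-1}$, add a variable $y_u$ that is forced to equal $z_0+\langle u,z'\rangle \bmod 2$. No further variables are needed: $y_0=z_0$, and every other $y_u$ is the sum of a bit of $z'$ and some $y_{u'}$ with $u'$ of smaller weight.
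\end{enumerate}
Formula $\chi$ has a solution with label $z$ exactly when $p_z$ is extendable.
It has $B$ variables $y_u$ and $O(v2^h)$ others. For large $c$, the others number at most $\sqrt B/4$. So $B\le n\le B+\sqrt B/4$, which gives
\[
n/2+\sqrt n/4\ <\ B/2+\sqrt B/2 .
\]

Run $A$ on $\chi$, and let $a_u$ be the value it gives to $y_u$. Define
\[
f(z)=\sum_u(-1)^{a_u+z_0+\langle u,z'\rangle}.
\]
By Parseval's identity, the average of $f(z)^2$ is $B$. Flipping $z_0$ negates $f$. So some label $z^*$ has $f(z^*)\le-\sqrt B$, and we can find it by trying all labels.
Any solution with label $z^*$ differs from the output of $A$ on $(B-f(z^*))/2\ge B/2+\sqrt B/2$ of the variables $y_u$, which is more than $A$ is allowed.
Hence, if $\chi$ is satisfiable, it has a solution with a different label. We delete $p_{z^*}$.

To decide $\varphi$, start with the list containing only the empty assignment. For $i=1,\dots,v$, extend every entry by both values of $x_i$. Then, while the list has at least $N$ entries, apply the deletion step to any $N$ of them.
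If $\varphi$ is satisfiable, the list always contains an extendable entry. At the end, test each entry.
There are at most $vN$ deletions and $N=O(v^6)$, so the running time is polynomial.

\medskip\noindent
(ii) For each deletion, run $A$ independently $R=N\lceil2\ln(4vN)\rceil$ times. Each run names a label $z^*$. Delete a label that is named most often, and therefore at least $R/N$ times.

A deletion can do harm only if exactly one of the $N$ entries is extendable. In that case its label is named only when $A$ fails, which has probability at most $1/(10n)\le1/(5N)$.
So that label is named $R/N$ times with probability at most $\binom{R}{R/N}(5N)^{-R/N}\le(e/5)^{R/N}\le1/(4vN)$.
By a union bound, we find a solution of a satisfiable $\varphi$ with probability at least $3/4$. We never accept an unsatisfiable one.
\end{proof}

\section{Gaps between lower and upper bounds}

Theorems~\ref{thm:main}, \ref{thm:four} and~\ref{thm:universal} assume average-case hardness against nondeterministic circuits. We have not derived them from a worst-case assumption.
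As Sheldon and Young observed, a polynomial-time reduction that only calls the approximation algorithm cannot tell it apart from random guessing, which fails exponentially rarely at these distances.
Our refuters escape this obstacle because they guess one of exponentially many formulas.
Whether $(1-\eps)n$-approximation is hard under a worst-case assumption remains open.

For 3-SAT, our refuter depends on the triples of the system, mainly through Lemma~\ref{lem:product}. Removing this dependence would extend Theorem~\ref{thm:four} from 4-SAT to 3-SAT.

For $\VU$, the lower and upper bounds now meet, under the assumption of Theorem~\ref{thm:universal}(ii).
For 3-SAT a smaller gap is left. For any constant $c$, branching on violated clauses finds in polynomial time a solution with at most $c\log n$ true variables, if there is one. If there is none, the all-true assignment gets more than $c\log n$ bits right.
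So $c\log n$ correct bits are achievable and, under Hypothesis X$(v^\gamma)$, $n^{1-\gamma/10}$ are not. This leaves the following question.
\begin{quote}
\emph{Is there a constant $\delta>0$ and a deterministic polynomial-time algorithm that gets $n^{\delta}$ bits right on every satisfiable 3-SAT formula?}
\end{quote}

\end{document}
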